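# Exact contacts and critical dimensions of resonant trimers with arbitrary masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonant trimer loses the Efimov effect at a critical dimension $D_c$, and its momentum tail becomes unatomic below a second dimension $\overline D$. We treat this transition analytically for three arbitrary masses and $2<D\le3$. The two-body contact and the non-oscillatory three-body coefficient are obtained in closed form in all regimes. The latter is proportional to the derivative of the scale parameter with respect to the mass of the observed particle. This identity gives a sum rule, sign rules, and the exact coefficient of the squared logarithm at $D_c$. At $\overline D$ the tail is $\ln k/k^4$, and below $\overline D$ a $1/k^4$ term survives with a negative coefficient. We prove that $D_c$ and $\overline D$ are unique and are largest for equal masses. For $AAB$ trimers we prove that $D_c-\overline D$ decreases strictly with imbalance on both sides of equal masses, and that it vanishes as $7\zeta(3)\ln^32/\ln^4(8m_A/m_B)$ for a light particle $B$.

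## I. INTRODUCTION

Georgi's unparticles and the unnuclei of Hammer and Son [1] are recognized by power laws with anomalous exponents. Three resonant bosons normally show the log-periodic scaling of the Efimov effect instead [2]. That effect exists only in a window of spatial dimensions [3], and a noninteger dimension $D$ can model a squeezing trap [4]. Rosa *et al.* [5] found that a power-law, or unatomic, regime appears below the window.

The tail of the single-particle momentum distribution, whose coefficients are the contacts [6,7], distinguishes these regimes. Francisco *et al.* [8] computed it for three $AAB$ compounds. They located the critical dimension $D_c$ and a slightly smaller dimension $\overline D$, below which the three-body term dominates. In their examples, greater imbalance narrowed the interval between the two. Recently Rosa *et al.* [9] plotted this width against the mass ratio. They also found a squared logarithm in the tail at $D_c$, with a coefficient that changes sign with the masses. These works, like the earlier study of the Efimov regime [10], evaluate the coefficients numerically.

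The closest analytic results are for $D=3$. Castin and Werner [11] obtained the two-body contact of three identical bosons and showed that their non-oscillatory $1/k^5$ term cancels. Petrov and Werner [12] obtained the contacts of heteronuclear trimers, defined as derivatives of the energy. Yamashita *et al.* [13] computed the non-oscillatory term for $AAB$ trimers and reported zeros at $m_B/m_A=0.2$, $1$ and $1.57$.

Here we solve the problem for arbitrary masses and dimension. Section II proves the dependence of $D_c$, $\overline D$ and their difference on the masses. Section III gives one expansion of the tail for all regimes, with closed forms for the coefficients. It also corrects the behavior at $\overline D$ stated in Ref. [8] and excludes two of the zeros of Ref. [13]. We start from the wave function of Refs. [10,14], which is reviewed in Appendix A. Appendices B to E contain the proofs. The few numbers we quote as our own are hand evaluations of closed formulas.

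## II. SCALE PARAMETER AND CRITICAL DIMENSIONS

We set $\hbar=1$ and consider a trimer of energy $-\kappa^2$ and zero angular momentum, with all three pairs at unitarity. Let

$$\nu=\frac D2-1,\qquad S_D=\frac{2\pi^{D/2}}{\Gamma(D/2)},\qquad \eta_i=\frac{m_jm_k}{m_j+m_k},\qquad \mu_i=\frac{m_i(m_j+m_k)}{M},$$

where $M$ is the total mass. The Jacobi sets $j$ and $k$ are related by the angle $\theta_i\in(0,\pi/2)$, with

$$\tan\theta_i=m_i\sqrt{\frac{M}{m_1m_2m_3}},\qquad \theta_1+\theta_2+\theta_3=\pi. \tag{2.1}$$

For $AAB$ trimers we write $\mathcal A=m_B/m_A$, so that $\cos\theta_B=1/(1+\mathcal A)$ and $\theta_A=(\pi-\theta_B)/2$.

The scale parameter is $s=is_0$ in the Efimov regime. Otherwise we take $s\ge0$, which is $-s_1$ in Ref. [8]. We write $\sigma=s^2$, and normalizability requires $\sigma<1$. With $a_\pm=\nu+(1\pm s)/2$, define

$$F(x)={}_2F_1(a_+,a_-;1+\nu;x),\qquad X(\theta)=\frac{\sin\pi\nu}{\cos(\pi s/2)}F(\cos^2\theta). \tag{2.2}$$

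The Bethe–Peierls conditions on the weights $c_i$ of the Faddeev components read

$$c=\mathbf Xc,\qquad \mathbf X_{ii}=0,\qquad \mathbf X_{jk}=X(\theta_i). \tag{2.3}$$

Appendix B proves three properties of $X$ for $\sigma<1$:

- **(P1)** $X$ increases strictly from $0$ to $\infty$ as $\sigma$ goes from $-\infty$ to $1$.
- **(P2)** $X$ is strictly decreasing and strictly log-convex in $\theta$.
- **(P3)** For $\sigma\ge0$, $X$ increases strictly with $\nu$ and exceeds $\sin\pi\nu/\cos(\pi s/2)$.

The matrix $\mathbf X$ has zero trace and positive determinant, so it has exactly one positive eigenvalue, $\lambda(\nu,\sigma)$. By (P1), $\lambda=1$ has exactly one root $\sigma<1$. At the root each $X(\theta_i)<\lambda=1$, so we can write $X(\theta_i)=\cos\gamma_i$ with $0<\gamma_i<\pi/2$. The characteristic equation becomes $\sum_i\cos^2\gamma_i+2\prod_i\cos\gamma_i=1$, which is the identity obeyed by the angles of a triangle. Thus

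$$\gamma_1+\gamma_2+\gamma_3=\pi,\qquad c_i=\sin\gamma_i. \tag{2.4}$$

The second relation follows from $\sin\gamma_i=\sin(\gamma_j+\gamma_k)$. We will need the positive quantities

$$Z=-\sum_i\partial_\sigma\gamma_i,\qquad W=c\cdot(\partial_\sigma\mathbf X)c=2c_1c_2c_3Z. \tag{2.5}$$

For real $s$, (P3) and $X<1$ also give

$$s<1-2\nu. \tag{2.6}$$

The dimension $D_c$ is defined by $s=0$, and $\overline D$ by $s=\nu$.

**Result 1.** *For any masses, $D_c$ and $\overline D$ are unique in $(2,3]$, and $2<\overline D<D_c<7/3$. One has $\sigma<0$ exactly when $D>D_c$, and $\sigma>\nu^2$ exactly when $D<\overline D$. Moving two of the angles $\theta_i$ apart at fixed sum strictly lowers $D_c$, $\overline D$, and $\sigma$ at fixed $D$. All three are therefore largest for equal masses.*

By (P1) and (P3), both $\lambda(\nu,0)$ and $\lambda(\nu,\nu^2)$ increase strictly with $\nu$. They tend to zero as $\nu\to0$, and $\lambda(\nu,\nu^2)>\lambda(\nu,0)>2\sin\pi\nu$. This proves the first two statements.

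Next, $\lambda=\max c\cdot\mathbf Xc$ over nonnegative unit vectors, and the maximizing vector has positive entries. By (P2), $\lambda$ is a strictly convex symmetric function of the three angles. It therefore increases when two angles move apart, which lowers each of the three roots. For $\sigma$ at $D=3$, the extremum at equal masses was already known [15].

**Result 2.** *For $AAB$ trimers, $D_c-\overline D$ increases strictly with $\mathcal A$ for $\mathcal A<1$ and decreases strictly for $\mathcal A>1$. As $\mathcal A\to0$, with $\mathcal L=\ln(8/\mathcal A)$,*

$$D_c=2+\frac{2\ln2}{\mathcal L}+O(\mathcal L^{-3}),\qquad D_c-\overline D=\frac{7\zeta(3)\ln^32}{\mathcal L^4}+O(\mathcal L^{-5}). \tag{2.7}$$

The proof is in Appendix C. The logarithmic limit is approached slowly. For $^7$Li–$^{133}$Cs$_2$ the leading term of the width is $0.0044$, while Ref. [8] finds $0.0030$.

## III. REGIMES OF THE MOMENTUM TAIL

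### A. Spectator functions at large momentum

Let $k_i$ be the momentum of particle $i$ and $p_i$ the relative momentum of the other two. In the variables $Q_i=k_i/(\kappa\sqrt{2\mu_i})$ and $P_i=p_i/(\kappa\sqrt{2\eta_i})$, the sum $P_i^2+Q_i^2$ does not depend on $i$, and

$$\Psi=\frac{\sum_jc_jf(Q_j)}{1+P^2+Q^2},\qquad f(Q)=F(-Q^2). \tag{3.1}$$

At large $Q$, the spectator function approaches

$$f_\infty=Q^{1-D}\left(g_+Q^s+g_-Q^{-s}\right),\qquad g_\pm=\frac{\Gamma(1+\nu)\Gamma(\pm s)}{\Gamma(a_\pm)\Gamma\left(\frac{1\pm s}2\right)}. \tag{3.2}$$

Each power has relative corrections of order $Q^{-2}$. We keep both powers in every regime. Appendix A gives

$$\mathcal N=\int d^DP\,d^DQ\,\Psi^2=\frac{2\pi^{D+1}\,s\,W}{\Gamma(a_+)\Gamma(a_-)\sin\pi\nu\,\sin(\pi s/2)}, \tag{3.3}$$

$$I=\int d^DQ\,f^2=\frac{2\pi^D\,\Gamma(\nu)^2\,\Gamma(\nu+s)\Gamma(\nu-s)}{S_D\,\Gamma(2\nu)\,\Gamma(a_+)^2\Gamma(a_-)^2}. \tag{3.4}$$

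For $s>\nu$ the second integral diverges, and $I$ denotes the right-hand side.

### B. Momentum distribution

Let $n_i(k)$ be the distribution of particle $i$, normalized by $\int d^Dk\,n_i=1$. Define

$$\Psi_t=\frac{\sum_jc_jQ_j^{1-D+t}}{P^2+Q^2},\qquad J_i(t,t')=\mathrm{f.p.}\!\int d^DP_i\,\Psi_t\Psi_{t'}\Big|_{Q_i=1}. \tag{3.5}$$

The finite part (f.p.) is taken by omitting the regions $Q_j<\epsilon$, discarding the term proportional to $\epsilon^{t+t'-2\nu}$, and letting $\epsilon\to0$.

**Result 3.** *Let $\delta=\max(0,\operatorname{Re}s-\nu)$. For $D\neq D_c,\overline D$ and any $\varepsilon>0$,*

$$n_i(k)=\frac{C_{2,i}}{k^4}+\frac{C'_{3,i}+C^+_{3,i}Q_i^{2s}+C^-_{3,i}Q_i^{-2s}}{k^{D+2}}+O\left(k^{-6+2\delta+\varepsilon}\right), \tag{3.6}$$

*where*

$$C_{2,i}=\frac I{\mathcal N}\sum_{j\ne i}(2\eta_j\kappa^2)^{1-\nu}c_j^2, \tag{3.7}$$

$$C'_{3,i}=\frac{4\mu_i\kappa^2}{\mathcal N}\,g_+g_-J_i(s,-s),\qquad C^\pm_{3,i}=\frac{2\mu_i\kappa^2}{\mathcal N}\,g_\pm^2J_i(\pm s,\pm s). \tag{3.8}$$

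*The remainder is locally uniform in $D$, including near $D_c$ and $\overline D$.*

Appendix D contains the proof. In the Efimov regime $C_3^\pm$ are complex conjugates and make up the log-periodic term. Below $D_c$, $C_3^+$ multiplies the power law of Ref. [8]. The terms $C_2/k^4$ and $C_3'/k^{D+2}$ dominate the remainder in every regime, so both are well defined even below $\overline D$.

### C. Contact parameters

**Result 4.** *For any masses and $D\ne D_c,\overline D$,*

$$C_{2,i}=\frac{\Gamma(\nu)^2\,\Gamma(\nu+s)\Gamma(\nu-s)\,\sin\pi\nu\,\sin(\pi s/2)}{\pi S_D\,\Gamma(2\nu)\,\Gamma(a_+)\Gamma(a_-)\,s\,W}\sum_{j\ne i}(2\eta_j\kappa^2)^{1-\nu}c_j^2, \tag{3.9}$$

$$\boxed{\,C'_{3,i}=\frac{2m_i^2\kappa^2}{S_D}\,\frac1\sigma\frac{\partial\sigma}{\partial m_i}\,} \tag{3.10}$$

*The derivative is taken at fixed $D$ and fixed masses of the other two particles.*

Equation (3.9) combines Eqs. (3.3), (3.4) and (3.7). It extends the three-dimensional results of Refs. [11,12]. Equation (3.10) is proved in Appendix E. In the Efimov regime it ties the tail to the mass dependence of the spacing of the spectrum.

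Since $\sigma$ depends only on mass ratios, Eq. (3.10) implies the sum rule

$$\sum_i\frac{C'_{3,i}}{m_i}=0. \tag{3.11}$$

Each $C'_{3,i}$ produces a logarithmic divergence in the kinetic energy of its particle, and these divergences cancel in the total.

To make Eq. (3.10) explicit, differentiate Eq. (2.4) and use $m_i\,\partial\theta_j/\partial m_i=-(M-m_i)\sin2\theta_j/(4M)$ for $j\neq i$. With $\gamma_i'=\partial\gamma_i/\partial\theta_i$,

$$C'_{3,i}=\frac{\mu_i\kappa^2}{2S_D\,\sigma Z}\sum_{j\ne i}(\gamma_i'-\gamma_j')\sin2\theta_j. \tag{3.12}$$

By (P2), $\arccos X$ is strictly concave in $\theta$. The angles $\theta_i$ are ordered like the masses, so we obtain two rules:

- For equal masses, $C_3'=0$ in every dimension. This proves the numerical finding of Ref. [10].
- Otherwise, $\sigma C_3'$ is positive for a lightest particle and negative for a heaviest one.

In particular, for $AAB$ trimers $C_3'$ vanishes only at $\mathcal A=1$. This excludes the zeros at $0.2$ and $1.57$ in Ref. [13]. That calculation gave the two spectator functions a common phase, whereas in Eq. (3.2) their phases at equal momentum differ by $s_0\ln\sqrt{\mu_A/\mu_B}$.

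Equations (3.6)–(3.11) also hold when one pair does not interact. One sets its weight $c_j$ to zero, restricts Eq. (2.3) to the other two channels, and uses $W=c\cdot(\partial_\sigma\mathbf X)c$. Equation (2.6) and Appendices A, D and E are unchanged.

We now check the formulas at $D=3$, with $m_A=1$.

For equal masses, $s_0=1.00624$ and Eq. (3.9) gives $3(2\pi)^3C_2=53.10\,\kappa$. The value of Ref. [11] is $53.097\,\kappa$.

For $\mathcal A\to0$, one has $s_0^2\simeq\Omega^2/2\mathcal A$ with $\Omega=e^{-\Omega}$, and Eq. (3.10) gives $C'_{3,B}\simeq-\mathcal A\kappa^2/2\pi$. The Born–Oppenheimer approximation provides an independent check. Take the two-center orbital $\sum_je^{-\Omega r_j/R}/r_j$ and average its momentum density over the mean short-distance distribution $\kappa^2R\,dR/s_0^2$ of the heavy pair. The coefficient of $k^{-5}$ is

$$\frac{\kappa^2\Omega}{\pi^2(1+\Omega)s_0^2}\int_0^\infty\!dy\left[\left(1+\frac{\sin y}y\right)\frac{y^4}{(y^2+\Omega^2)^2}-1\right]=-\frac{\kappa^2\Omega^2}{4\pi s_0^2},$$

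in agreement with Eq. (3.10).

For $\mathcal A=6/133$, where $s_0=2.00588$ [13], we find $C_{2,B}=0.0287\,\kappa$ and $C'_{3,B}=-0.0062\,\kappa^2$. The published numerical values are $0.0274$ [13] and $0.0301$ [10] for the first, and $-0.0067$ [10] for the second. We have not traced these differences.

### D. Logarithms at the two boundaries

At fixed $k$, the distribution $n_i(k)$ is continuous in $D$. Since the remainder in Eq. (3.6) is uniform, we can obtain the tails at $D_c$ and $\overline D$ as limits.

*At $D_c$.* Write $g_\pm=\pm g(\pm s)/s$, where $g$ is analytic at zero, and let $Y(t,t')=g(t)g(t')J_i(t,t')Q_i^{t+t'}$. The three-body terms of Eq. (3.6) are proportional to

$$\frac{Y(s,s)-2Y(s,-s)+Y(-s,-s)}{s^2}\;\longrightarrow\;4\,\partial_t\partial_{t'}Y(0,0).$$

This is a quadratic polynomial in $\ln k$, the structure found in Ref. [9]. Its leading coefficient is $4Y(0,0)$, while $\sigma$ times the middle term tends to $-2Y(0,0)$. Hence the coefficient of $\ln^2k/k^{D_c+2}$ is

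$$C''_{3,i}=-2\lim_{D\to D_c}\sigma C'_{3,i}=-\frac{4m_i^2\kappa^2}{S_D}\frac{\partial\sigma}{\partial m_i}\bigg|_{D=D_c}. \tag{3.13}$$

For particle $B$ it is negative for every $\mathcal A<1$, exactly zero at $\mathcal A=1$, and positive for every $\mathcal A>1$. The signs found numerically in Ref. [9] follow this rule.

*At $\overline D$.* The poles of $C_2$ and $C_3^+$ cancel, as noticed in Refs. [5,8]. With $\mathcal R_i=(\nu-s)C_{2,i}$, Appendix D gives near $\overline D$

$$k^4n_i=\mathcal R_i\,\frac{Q_i^{2(s-\nu)}-1}{s-\nu}+\mathcal B_i\,Q_i^{2(s-\nu)}+O(k^{-2\nu}), \tag{3.14}$$

where $\mathcal B_i$ is continuous in $D$. At $\overline D$, therefore,

$$n_i(k)=\frac{2\mathcal R_i\ln Q_i+\mathcal B_i}{k^4}+O(k^{-D-2}), \tag{3.15}$$

$$\mathcal R_i=\frac{\Gamma(\nu)^2\sin\pi\nu\,\sin(\pi\nu/2)}{\pi\nu S_DW\,\Gamma\left(\frac{1+3\nu}2\right)\Gamma\left(\frac{1+\nu}2\right)}\sum_{j\ne i}(2\eta_j\kappa^2)^{1-\nu}c_j^2>0. \tag{3.16}$$

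So $k^4n_i$ is unbounded at $\overline D$, contrary to the finite limit stated in Appendix C of Ref. [8].

Below $\overline D$, the factor $\Gamma(\nu-s)$ makes $C_2$ negative. It is then the coefficient of a subleading term and no longer measures a pair probability. Equation (3.14) also shows that, on either side of $\overline D$, a pure power law emerges only when $\ln Q_i\gg1/(2|s-\nu|)$.

## IV. CONCLUSIONS

We have described the Efimov–unatomic transition analytically for arbitrary masses. The narrowing of the intermediate regime, previously seen numerically, holds for every $AAB$ mass ratio and follows Eq. (2.7) at large imbalance. The coefficients $C_2$ and $C_3'$, and those of the leading logarithms at $D_c$ and $\overline D$, follow from the characteristic equation and its derivatives. Equations (3.10) and (3.11) apply at $D=3$ as well, where no modeling of a trap is involved.

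The amplitudes $C_3^\pm$ remain the two-dimensional integrals of Eq. (3.5), and we have no closed form for them. The monotonicity of the width is proved only for $AAB$ trimers. For $D<3$, all results concern the zero-range model in noninteger dimension, and we have not examined how accurately it represents a real trap.

## Appendix A: Trimer state and normalization

We set $\kappa=1$. Integrals in noninteger dimension have their usual meaning, $d^DP=S_{D-1}P^{D-1}\sin^{D-2}\vartheta\,dP\,d\vartheta$, and obey the usual rules for linear changes of variables and Fourier transforms.

### 1. Position space

Let $(\mathbf r_i,\boldsymbol\rho_i)$ be conjugate to $(\mathbf P_i,\mathbf Q_i)$, with $r_i=R\sin\alpha_i$ and $\rho_i=R\cos\alpha_i$. The solution of Ref. [14] can be written as

$$\psi=R^{1-D}K_s(R)\,\Phi_\sigma,\qquad \Phi_\sigma=\sum_ic_iF(\cos^2\alpha_i).$$

Away from two-body coincidences, the hyperangular Laplacian acts as $-\Delta\Phi_\sigma=[\sigma-(D-1)^2]\Phi_\sigma$. With $\mathcal G=\Gamma(\nu)\Gamma(1+\nu)/[\Gamma(a_+)\Gamma(a_-)]$, Gauss's connection formula is

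$$F(x)=\frac{\mathcal G}{(1-x)^\nu}\,{}_2F_1\left(\tfrac{1+s}2,\tfrac{1-s}2;1-\nu;1-x\right)-\frac{\cos(\pi s/2)}{\sin\pi\nu}F(1-x). \tag{A1}$$

At $\alpha_i=0$ one has $\alpha_j=\theta_k$. Hence, as $\alpha_i\to0$,

$$\Phi_\sigma=c_i\mathcal G\alpha_i^{-2\nu}+b_i+o(1),\qquad b=\frac{\cos(\pi s/2)}{\sin\pi\nu}(\mathbf X-1)c.$$

The Bethe–Peierls condition at unitarity is $b=0$, which is Eq. (2.3).

To normalize the state we follow Efimov's method, as used in Ref. [11]. Apply Green's identity on the hypersphere to the solution $\Phi_\sigma$ and to $\Phi_{\sigma'}$ built with the same $c$. The boundaries $\alpha_i\to0$ give

$$(\sigma'-\sigma)\int\Phi_\sigma\Phi_{\sigma'}=2\nu S_D^2\,\mathcal G\;c\cdot b(\sigma').$$

Letting $\sigma'\to\sigma$ yields $\int\Phi_\sigma^2=2\nu S_D^2\,\mathcal G\,W\cos(\pi s/2)/\sin\pi\nu$. Multiplying by $\int_0^\infty RK_s^2\,dR=\pi s/(2\sin\pi s)$ shows that $\|\psi\|^2$ is the right-hand side of Eq. (3.3).

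### 2. Momentum space

The singularities of $\psi$ give

$$(1-\nabla^2)\psi=2\nu S_D\mathcal G\sum_ic_i\,\delta(\mathbf r_i)\,\frac{K_s(\rho_i)}{\rho_i}.$$

The spectator function follows from [10]

$$\int d^D\rho\,e^{-i\mathbf Q\cdot\boldsymbol\rho}\,\frac{K_s(\rho)}\rho=2^{D-3}S_D\,\Gamma(a_+)\Gamma(a_-)\,f(Q). \tag{A2}$$

The constants multiply to $(2\pi)^D$, so the unitary Fourier transform of $\psi$ is exactly Eq. (3.1). This proves Eq. (3.3). Equation (3.4) follows from Parseval's identity applied to Eq. (A2), together with

$$\int_0^\infty\rho^{2\nu-1}K_s^2\,d\rho=2^{2\nu-3}\,\frac{\Gamma(\nu)^2\Gamma(\nu+s)\Gamma(\nu-s)}{\Gamma(2\nu)}.$$

## Appendix B: Properties of $X$

### 1. Dependence on $\sigma$ and $\nu$

Let $x=\cos^2\theta$ and $L=-\ln(1-x)$. Euler's transformation gives $F=(1-x)^{-\nu}\sum_n\beta_nx^n$, with

$$\beta_0=1,\qquad \frac{\beta_{n+1}}{\beta_n}=\frac{(n+\frac12)^2-\sigma/4}{(n+1)(n+1+\nu)}.$$

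The product formula for the gamma function then yields

$$X=\frac{\nu(1-x)^{-\nu}}{\Gamma(1-\nu)}\sum_{n\ge0}\frac{\Gamma(n+\frac12)^2\,x^n}{\Gamma(n+1+\nu)\,n!}\prod_{j\ge n}\left[1-\frac{\sigma}{(2j+1)^2}\right]^{-1}. \tag{B1}$$

This proves (P1). Let $\langle\cdot\rangle$ be the average over $n$ with weights proportional to $\beta_nx^n$. Then

$$\partial_\sigma\ln X=\langle\phi_n\rangle,\qquad \partial_\nu\ln X=\pi\cot\pi\nu+L-\langle\xi_n\rangle,$$

$$\phi_n=\sum_{j\ge n}\frac1{(2j+1)^2-\sigma},\qquad \xi_n=\sum_{j=1}^n\frac1{j+\nu}.$$

Since $\phi_n$ decreases with $n$ and $\xi_n$ increases,

$$\partial_\sigma^2\ln X=\langle\partial_\sigma\phi_n\rangle+\operatorname{Var}\phi_n>0,\qquad \partial_\nu\partial_\sigma\ln X=-\operatorname{Cov}(\phi_n,\xi_n)\ge0. \tag{B2}$$

Now take $0\le\sigma<1$. The $\beta_n$ decrease, so the average of an increasing sequence is at most its average with the weights $(1-x)x^n$. With those weights, $\sum_{j\le n}1/j$ averages to $L$. Likewise $(\sum_{j\le n}1/j)^2+\sum_{j\le n}1/j^2$ averages to $L^2+2\,\mathrm{Li}_2(x)$. Therefore

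$$0<\partial_\nu\ln X-\pi\cot\pi\nu\le L,\qquad \partial_\nu^2\ln X\le-\frac1{\nu^2}+L^2+\frac{\pi^2}3. \tag{B3}$$

Together with $F>1$, this proves (P3).

We also compare Eq. (B1), term by term, with

$$1-(1-x)^\nu=\frac\nu{\Gamma(1-\nu)}\sum_{n\ge0}\frac{\Gamma(n+1-\nu)}{(n+1)!}\,x^{n+1}.$$

Log-convexity of $\Gamma$ gives $\Gamma(n+1+\nu)\Gamma(n+1-\nu)\le(n+\frac12)\Gamma(n+\frac12)^2$. It follows that $X\ge e^{\nu L}-1$, and so

$$X<1\quad\Longrightarrow\quad\nu L<\ln2. \tag{B4}$$

### 2. Dependence on the angle

Let $\varphi=\pi/2-\theta$ and $d=D-1$, and let a prime denote $\partial_\varphi$. The function $h=(\ln X)'$ is positive, because the series for $F$ has positive coefficients. The hypergeometric equation becomes

$$h'+h^2+2d\,h\cot2\varphi=d^2-\sigma. \tag{B5}$$

Set $\Pi=F^2\sin^d2\varphi$ and $p=\Pi'/\Pi=2h+2d\cot2\varphi$. Differentiating Eq. (B5) gives $(\Pi h')'=4d\,\Pi h/\sin^22\varphi>0$. Since $\Pi h'$ vanishes at $\varphi=0$, we have $h'>0$. This proves (P2).

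For $\nu<1/2$ and $0\le\sigma<1$ we need one more property:

- **(P4)** Both $\partial_\nu h$ and $-\partial_\sigma h$ are positive and strictly decreasing in $\theta$.

The functions $z=-\partial_\sigma h$ and $z=\partial_dh$ obey $z'+pz=U$, with $U=1$ and $U=2d-2h\cot2\varphi$, respectively. The series gives

$$h\cot2\varphi=(1-2x)\frac{d\ln F}{dx}=\frac{d^2-\sigma}4\left\langle\frac1{n+1+\nu}\right\rangle-\frac{\nu x}{1-x}-\langle n\rangle.$$

This decreases with $x$ from the value $(d^2-\sigma)/[2(d+1)]<d$. In both cases, therefore, $U>0$ and $U'\ge0$. Equation (B5) also gives

$$p'=-\frac{p^2}2-2\sigma+\frac{2d(d-2)}{\sin^22\varphi}<0.$$

Integrating $(\Pi z)'=\Pi U$ from $\varphi=0$ shows that $z>0$. Integrating $(\Pi z')'=\Pi(U'-p'z)$ then shows that $z'>0$. This proves (P4).

## Appendix C: Width of the intermediate regime

### 1. Monotonicity

For $AAB$, write $X_{A,B}=X(\theta_{A,B})$ and $\theta=\theta_B$. The angle $\theta$ increases with $\mathcal A$ and equals $\pi/3$ at $\mathcal A=1$. The positive eigenvalue is $\lambda=\frac12\big(X_B+\sqrt{X_B^2+8X_A^2}\,\big)$. Define

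$$H=\ln\lambda,\qquad \ell=\ln\frac{X_B}{X_A},\qquad w=\frac{X_B}{\sqrt{X_B^2+8X_A^2}}.$$

Then

$$dH=w\,d\ln X_B+(1-w)\,d\ln X_A,\qquad dw=w(1-w^2)\,d\ell. \tag{C1}$$

Let $\nu_c$ and $\bar\nu$ correspond to $D_c$ and $\overline D$, and denote partial derivatives of $H$ and $\ell$ by subscripts. With $G=-H_\theta$,

$$\frac{d\nu_c}{d\theta}=\frac G{H_\nu}\bigg|_{(\nu_c,0)},\qquad \frac{d\bar\nu}{d\theta}=\frac G{H_\nu+2\nu H_\sigma}\bigg|_{(\bar\nu,\bar\nu^2)}. \tag{C2}$$

We compare the two ratios along the path $(\nu_c,0)\to(\bar\nu,0)\to(\bar\nu,\bar\nu^2)$ in the $(\nu,\sigma)$ plane. On this path $\lambda\le1$ and $\nu<1/6$, so Eqs. (B2)–(B4) and (P4) apply.

*Numerators.* We have

$$G=w\,h(\theta_B)-\tfrac12(1-w)\,h(\theta_A).$$

For $\theta<\pi/3$, (P2) gives $w>1/3$ and $h(\theta_B)>h(\theta_A)$, so $G>0$. Let $\partial$ stand for $\partial_\nu$ or $-\partial_\sigma$. Then

$$\partial G=\left[h(\theta_B)+\tfrac12h(\theta_A)\right]w(1-w^2)\int_{\theta_B}^{\theta_A}\partial h\,d\theta+\left[w\,\partial h(\theta_B)-\tfrac12(1-w)\,\partial h(\theta_A)\right].$$

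Both terms are positive by (P4). For $\theta>\pi/3$, $G$ and both terms of $\partial G$ are negative. In either case $|G|$ decreases strictly along the path.

*Denominators.* Equations (B3) and (B4) give $|\ell_\nu|\le(\ln2)/\nu$. Since $w(1-w^2)\le2/(3\sqrt3)$, Eq. (C1) yields

$$\nu^2H_{\nu\nu}\le-1+\ln^22+\frac{\pi^2}{108}+\frac{2\ln^22}{3\sqrt3}<0.$$

Hence $H_\nu(\bar\nu,0)>H_\nu(\nu_c,0)>0$.

Equations (B2) and (C1) give $H_{\sigma\sigma}>0$. They also give

$$H_{\nu\sigma}\ge-w(1-w^2)\,|\ell_\nu\ell_\sigma|\ge-\frac{2\ln2}\nu H_\sigma,$$

where we used $w(1-w)|\ell_\sigma|\le H_\sigma$. Integrating over $0\le\sigma\le\bar\nu^2$, we find

$$(H_\nu+2\nu H_\sigma)\big|_{(\bar\nu,\bar\nu^2)}\ge H_\nu(\bar\nu,0)+2(1-\ln2)\,\bar\nu\,H_\sigma(\bar\nu,\bar\nu^2)>H_\nu(\nu_c,0).$$

The second ratio in Eq. (C2) thus has the same sign as the first and a strictly smaller magnitude. Therefore $d(\nu_c-\bar\nu)/d\theta$ has the sign of $\pi/3-\theta$, as claimed.

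### 2. Light-particle limit

As $\mathcal A\to0$, we have $\sin^2\theta_B=2\mathcal A[1+O(\mathcal A)]$ and $\cos^2\theta_A=O(\mathcal A)$. Equation (B4) forces $\nu_c\to0$. Inserting Eq. (A1) into the characteristic equation $X_B+2X_A^2=1$ gives

$$\nu\mathcal L+\chi(\nu,\sigma)=\ln2+O(\mathcal A),$$

$$\chi=\ln\frac{\Gamma(1+\nu)\Gamma(\frac{1+s}2)\Gamma(\frac{1-s}2)}{16^\nu\,\Gamma(1-\nu)\Gamma(a_+)\Gamma(a_-)}-\ln\left[1-\frac{\sin^2\pi\nu}{\cos^2(\pi s/2)}\right].$$

The function $\chi$ is analytic at $(0,0)$, and $\chi(0,\sigma)=0$. The digamma function $\psi_0$ satisfies $\psi_0(1)-\psi_0(\frac12)=2\ln2$ and $\psi_0''(\frac12)=-14\zeta(3)$, so

$$\partial_\nu\chi(0,\sigma)=\tfrac72\zeta(3)\,\sigma+O(\sigma^2).$$

Hence $\nu_c\mathcal L=\ln2+O(\nu_c^2)$, and likewise for $\bar\nu$. Subtracting the equations at $(\nu_c,0)$ and $(\bar\nu,\bar\nu^2)$ gives

$$(\nu_c-\bar\nu)\left[\mathcal L+O(\nu_c)\right]=\tfrac72\zeta(3)\,\bar\nu^3+O(\bar\nu^4)+O(\mathcal A).$$

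Equation (2.7) follows.

## Appendix D: Expansion of the tail

We expand $\int d^DP_i\,\Psi^2$ at large $Q=Q_i$. Let $u$ be slightly larger than $\operatorname{Re}s$, with $u+\nu<1$, which Eq. (2.6) allows. Then $|f_\infty(q)|\le Cq^{1-D}\max(q^u,q^{-u})$ for all $q$, and $|f-f_\infty|\le Cq^{-1-D+u}$ for $q\ge1$. The constants are locally uniform in $D$. This includes $D_c$, where Eq. (3.2) is a difference quotient of a function analytic in $s$.

We need two moments. The Mellin transform

$$\int_0^\infty q^{z-1}f\,dq=\frac{\Gamma(1+\nu)\,\Gamma(\frac z2)\,\Gamma(a_+-\frac z2)\,\Gamma(a_--\frac z2)}{2\,\Gamma(a_+)\Gamma(a_-)\,\Gamma(1+\nu-\frac z2)}$$

vanishes when continued to $z=D$. Thus

$$\int_{q<\Lambda}f\,d^Dq=\int_{q<\Lambda}f_\infty\,d^Dq+O(\Lambda^{u-1}). \tag{D1}$$

Similarly,

$$\int_{q<\Lambda}f^2\,d^Dq=I+\mathrm{f.p.}\!\int_{q<\Lambda}f_\infty^2\,d^Dq+O(\Lambda^{2u-2\nu-2}). \tag{D2}$$

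For $\operatorname{Re}s<\nu$, Eq. (D2) is the definition of $I$. Its remainder is the convergent integral of $f_\infty^2-f^2$ over $q>\Lambda$, so the equation extends to $s>\nu$ by analytic continuation.

The other two spectator momenta vanish at distinct points in $\mathbf P_i$ space. Surround these points by disjoint balls $Q_j<\epsilon_0Q$, with $\epsilon_0$ small and fixed. Outside the balls, we may replace every $f$ by $f_\infty$ and drop the $1$ in the denominator. The error is $O(Q^{-D-4+2u})$.

Inside the ball $j$, integrate over $\mathbf Q_j$. The Jacobian is $\sin^{-D}\theta_l$, where $l$ is the third index. The integrand has the form

$$f(Q_j)^2V_2+f(Q_j)V_1+V_0.$$

The functions $V_n$ vary smoothly on the scale $Q$, with $V_2=O(Q^{-4})$ and $V_1=O(Q^{-3-D+u})$. Replacing the $V_n$ by their zero-energy forms costs $O(Q^{-6}+Q^{-D-4+2u})$, up to a logarithm. After averaging over directions, each $V_n$ equals its value at $Q_j=0$ plus a correction smaller by a factor $Q_j^2/Q^2$. In particular,

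$$V_2(0)=c_j^2\,\sin^{4-D}\theta_l\;Q^{-4}.$$

For the values at $Q_j=0$, apply Eqs. (D1) and (D2) with $\Lambda=\epsilon_0Q$. This replaces $f$ by $f_\infty$, adds the term $IV_2(0)$, and leaves an error $O(Q^{-D-4+2u})$.

In the corrections, replace $f$ by $f_\infty$ directly. The errors are bounded by

$$Q^{-5-D+u}\int_{q<\Lambda}q^2|f-f_\infty|\,d^Dq=O(Q^{-D-4+2u}),$$

$$Q^{-6}\int_{q<\Lambda}q^2|f^2-f_\infty^2|\,d^Dq=O\left((Q^{-6}+Q^{-D-4+2u})\ln Q\right).$$

Both integrals converge at the origin because $u+\nu<1$.

The regions now recombine into the finite-part integral of $(g_+\Psi_s+g_-\Psi_{-s})^2$, plus $I\sum_{j\ne i}V_2(0)$. By homogeneity, the term $\Psi_t\Psi_{t'}$ contributes $J_i(t,t')\,Q^{t+t'-D-2}$. Dividing by $\mathcal N(2\mu_i\kappa^2)^{D/2}$ and using $\mu_i\sin^2\theta_l=\eta_j$ gives Eqs. (3.6)–(3.8).

Near $s=\nu$, the only singular terms are the two on the right of Eq. (D2). The singular part of the second is $S_Dg_+^2\Lambda^{2(s-\nu)}/[2(s-\nu)]$. The left-hand side is regular, so this pole is opposite to that of $I$. Grouping the two terms gives Eq. (3.14).

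## Appendix E: The mass-derivative identity

The idea is a Hellmann–Feynman argument applied to the zero-energy solutions. Set $\kappa=1$ and write the kinetic energy as $H_0=\sum_jv_jk_j^2$, with $v_j=1/2m_j$ and $\sum_j\mathbf k_j=0$.

For a rotation-invariant function $T$ of the momenta that is homogeneous of degree $-2D$, define

$$\oint T=\frac1{S_D}\int d^Dk_1\,d^Dk_2\;T\,\delta(\ln N),$$

where $N$ is any positive function homogeneous of degree one. The measure $T\,d^Dk_1d^Dk_2$ is invariant under dilations, so the result does not depend on $N$. Choosing $N=Q_l$ gives, for any $l$,

$$\oint T=\mathcal J\int d^DP_l\;T\big|_{Q_l=1},\qquad \mathcal J=\left(\frac{4m_1m_2m_3}M\right)^{D/2}.$$

For fixed $s$ and fixed numbers $e_j^\pm$, consider

$$\mathcal E(v)=\oint\frac1{H_0}\Big(\sum_je_j^+k_j^{1-D+s}\Big)\Big(\sum_le_l^-k_l^{1-D-s}\Big). \tag{E1}$$

The terms with $j\ne l$ converge absolutely. A diagonal term reduces, after angular integration, to an integral with measure $dy/y$ over $y=k_j/k_l$, for either $l\neq j$. Its integrand behaves as $\mathrm{const}\cdot y^{-2\nu}+O(y^{2-2\nu})$ at small $y$, and we take the finite part. There is no $y^0$ term, so this finite part is unchanged by rescaling the cutoff. A shift of the cutoff sphere in $\mathbf P_j$ also has no effect in the limit, since the first-order change averages to zero and $2\nu<2$. The prescription therefore agrees with Eq. (3.5) and commutes with $\partial/\partial v_i$.

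Each term can be evaluated. Let $\tau=\pi^{D/2}\Gamma(1-\nu)/\nu$. A diagonal term involves

$$\mathrm{f.p.}\!\int\frac{d^DP}{P^2+1}=-\tau.$$

For $j\neq l$, at $Q_l=1$ we have $Q_j=\sin\theta\,|\mathbf P_l-\cot\theta\,\hat{\mathbf e}|$, where $\theta$ is the angle relating the two Jacobi sets and $\hat{\mathbf e}$ is a unit vector. One Feynman parameter gives

$$\int d^DP_l\,\frac{Q_j^{-2a_-}}{P_l^2+1}=\frac{\pi^{D/2}\,\Gamma(a_--\nu)}{\Gamma(a_-)\sin^{2a_-}\theta}\int_0^1dy\,y^{a_--1}\left[(1-y)(1+y\cot^2\theta)\right]^{\nu-a_-}=\tau X(\theta).$$

The last step uses Euler's integral and Pfaff's transformation. With $c_j^\pm=e_j^\pm(2\mu_j)^{(1-D\pm s)/2}$, we obtain

$$\mathcal E=\mathcal J\tau\;c^-\cdot(\mathbf X-1)\,c^+. \tag{E2}$$

Now choose $s$ and $e^\pm$ so that, at the physical masses, $c^+=c^-=c$ solves Eq. (2.3). Differentiate with respect to $v_i$ at fixed $s$ and $e^\pm$. In Eq. (E1) only $H_0$ varies, and

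$$\frac{\partial\mathcal E}{\partial v_i}=-\oint k_i^2\,\Psi_s\Psi_{-s}=-2\mu_i\,\mathcal J\,J_i(s,-s).$$

In Eq. (E2), the derivatives of $\mathcal J$ and $c^\pm$ drop out because $(\mathbf X-1)c=0$. Differentiating the root condition $\lambda=1$ gives $c\cdot(\partial_{v_i}\mathbf X)c=-W\,\partial\sigma/\partial v_i$. Hence

$$2\mu_i\,J_i(s,-s)=\tau W\,\frac{\partial\sigma}{\partial v_i}. \tag{E3}$$

Finally, Eq. (3.2) and the reflection formula give

$$g_+g_-=-\frac{\Gamma(1+\nu)^2}{2s\,\sin(\pi s/2)\,\Gamma(a_+)\Gamma(a_-)}.$$

Combining this with Eq. (3.3),

$$\frac{2g_+g_-\,\tau W}{\mathcal N}=-\frac1{S_D\,\sigma}.$$

Equations (3.8) and (E3) then give $C'_{3,i}=-\kappa^2(S_D\sigma)^{-1}\,\partial\sigma/\partial v_i$. Since $\partial/\partial v_i=-2m_i^2\,\partial/\partial m_i$, this is Eq. (3.10).
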